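\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\cc}{\mathbin{\triangleleft}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beh}{\mathsf{beh}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Stream}{\mathsf{Stream}}
\newcommand{\Causal}{\mathsf{Causal}}

\title{Causal Processes and their Canonical Streams}
\author{Claude}
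\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Di Lavore and Rom\'an proved that, over a copy-discard category with
conditionals and ranges, effectful streams are monoidally isomorphic to causal
processes. We give a short, self-contained proof. Each causal process is the
behaviour of a canonical stream, which stores the history; this stream has a
homomorphism into every other stream with that behaviour, given by
conditioning the memory on the history. One calculation verifies the
homomorphism at all times. As a consequence, any two dinaturally equivalent
streams are joined by a single span of homomorphisms.
\end{abstract}

\section{Introduction}

A process that runs in discrete time has an internal description and an
external one. Internally, it is an \emph{effectful stream}: a sequence of
morphisms, each passing a memory to the next, taken up to a change of memory
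called \emph{dinaturality}. Externally, it is a \emph{causal process}: a
sequence that records, for each $n$, how the inputs up to time $n$ produce the
outputs up to time $n$. The main theorem of Bonchi, Di Lavore and
Rom\'an~\cite[Section~7]{BDR} says that the two descriptions agree,
\[
  \Stream(\V,\Tot(\P),\P)\;\cong\;\Causal(\V,\P),
\]
whenever the copy-discard category $(\V,\P)$ has conditionals and ranges. It
covers deterministic, partial, relational, stochastic and partial stochastic
processes.

\paragraph{Behaviours.}
There is an evident map from left to right: run the stream up to time $n$ and
discard its memory. We call the result the \emph{behaviour} of the stream. It
is easy to see that this map respects composition, tensor and dinaturality.
The difficulty is to show that two streams with the same behaviour, whose
memories may be unrelated, are dinaturally equivalent.

\paragraph{Canonical streams.}
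We compare both streams with a third, built from their common behaviour. Its
memory at time $n$ is the range of the $n$-th component of that behaviour:
informally, the set of input-output histories that can occur. Conditioning the
memory of any stream on the history gives a total morphism out of that range.
These morphisms commute with the transitions, and so they witness dinaturality.

\begin{exa}[A hidden coin]\label{ex:coin}
One stream picks at random between two coins, of biases $1/3$ and $2/3$, stores
its choice, and tosses that coin forever. Another stream stores only its past
outputs: after $h$ heads and $t$ tails, it outputs heads with probability
$(2^{h+1}+2^t)/(3(2^h+2^t))$. They have the same behaviour, and the second is
the canonical one. The comparison sends a history to the posterior on the two
coins, which gives weight $2^h/(2^h+2^t)$ to the bias $2/3$.
\end{exa}

\subsection{Contributions}

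We prove the isomorphism under the original hypotheses
(Theorem~\ref{th:main}). The substance of the proof is in
Propositions~\ref{prop:realises} and~\ref{prop:universal}. We also obtain that
dinaturality is always witnessed by one span of homomorphisms
(Corollary~\ref{cor:span}).

The proof in~\cite{BDR} goes through a third category, of \emph{conditional
sequences}. Their equality is defined together with an action that uses
Bayesian inverses, and a six-part mutual coinduction shows that both are well
behaved. Conditional sequences are then given an inductive presentation and
translated to and from streams, and each translation is checked against the
action and the quotients. That causal processes compose is proved separately,
from a preorder enrichment.

None of these steps is needed here. We condition whole finite runs, instead of
conditioning one step and pushing the result into the tail. The only
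coinduction left is the three-line proof of Lemma~\ref{lem:hom}. The monoidal
structures of both categories come out of the proof, and no result
of~\cite{BDR} is assumed.

\subsection{Related work}

\paragraph{Streams and causal processes.}
Causal functions are due to Raney~\cite{Raney}. Sprunger and
Katsumata~\cite{SK} compare cartesian streams by their finite runs. Di Lavore,
de Felice and Rom\'an~\cite{DFR22,DFR25} introduce monoidal streams and prove
the stochastic case of the theorem, using conditionals and ranges together with
observational sequences and Ad\'amek's theorem. Carette, de Visme and
Perdrix~\cite{CVP} and Comfort and de Felice~\cite{CF} study related semantics
by monotone sequences of finite observations. We know of no proof of the
general theorem other than that of~\cite{BDR}.

We take from~\cite{BDR} the definitions and the idea of keeping the history in
memory. Three small arguments also have counterparts there: conditionals are
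total on a range, executions of machines are causal, and machine homomorphisms
preserve traces. We prove the versions we need.

\paragraph{Universal dilations.}
Comparing two realisations through a universal one is a known method.
Kretschmann and Werner~\cite{KW} realise causal quantum channels through minimal
Stinespring dilations, and Chiribella, D'Ariano and Perinotti~\cite{CDP} prove
a uniqueness result for reversible realisations with memory.
Houghton-Larsen~\cite{HL} axiomatises universal dilations. The argument closest
to ours is that of Stein and Sz\'eles~\cite[Proposition~33]{SS}, who identify two
one-hole combs by factoring both through a universal dilation. We let ranges
play that role, at all times at once and for morphisms that need not be total.

\paragraph{Filtering.}
In the stochastic case our homomorphism is the classical Bayes filter.
Categorical accounts of the filter are given by Virgo~\cite{Virgo} and by
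Fritz, Klingler, McNeely, Shah-Mohammed and Wang~\cite{FKMSW}.

\subsection{Synopsis}

Section~\ref{sec:cd} fixes notation for conditionals and ranges.
Section~\ref{sec:streams} recalls effectful streams and defines their
homomorphisms. Section~\ref{sec:causal} recalls causal processes and defines
behaviours. Section~\ref{sec:canonical} constructs canonical streams and proves
the theorem.

\section{Copy-Discard Categories}\label{sec:cd}

This section collects the equations that the proof uses. We write composition
in diagrammatic order, $f\then g$, and symmetries as $\sigma$. We rely on
coherence for symmetric monoidal categories~\cite{MacLane,JS}: associators and
unitors may be omitted, and two composites are equal if they have the same boxes
connected in the same way. Categories are small relative to a fixed universe.

\begin{defi}[Copy-discard category]
A \emph{copy-discard category} $(\V,\P)$ is a symmetric monoidal category $\P$
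together with a cartesian category $\V$ and an identity-on-objects symmetric
monoidal functor $\V\to\P$. Each object of $\P$ thus carries a commutative
comonoid, $\Delta\colon A\to A\otimes A$ and $\eps\colon A\to I$, compatible
with the tensor. A morphism $u$ is \emph{total} if $u\then\eps=\eps$, and
\emph{deterministic} if $u\then\Delta=\Delta\then(u\otimes u)$. Morphisms that
come from $\V$ are both. Total morphisms form a subcategory $\Tot(\P)$.
\end{defi}

\subsection{Chaining and conditional composition}

The \emph{chaining} of $h\colon X\to A\otimes M$ and $k\colon M\otimes Z\to B$
connects them along $M$:
\[
  h*k=(h\otimes\id_Z)\then(\id_A\otimes k)\colon X\otimes Z\to A\otimes B .
\]
The object $M$ will be clear from the types, and $A$ or $Z$ may be the unit.
Thus $h*\eps$ is the marginal of $h$ on $A$, and $u*k=(u\otimes\id)\then k$ for
$u\colon N\to M$. Chaining is associative: when $k$ has codomain $B\otimes N$
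and $l$ has domain $N\otimes W$, both bracketings of $h*k*l$ equal
$(h\otimes\id)\then(\id\otimes k\otimes\id)\then(\id\otimes l)$.

The \emph{conditional composition} of $m\colon X\to A$ and
$c\colon A\otimes X\otimes Z\to B$ runs $m$, and then runs $c$ on copies of the
output and input of $m$:
\[
  m\cc c=\bigl(\Delta_X\then((m\then\Delta_A)\otimes\id_X)\bigr)*c
  \colon X\otimes Z\to A\otimes B .
\]
For stochastic maps, $(m\cc c)(a,b\mid x,z)=m(a\mid x)\,c(b\mid a,x,z)$.

\begin{lem}[Laws of conditional composition]\label{lem:laws}
Whenever the types match,
\begin{align}
  (m\cc c)*k&=m\cc(c*k),\label{eq:chain}\\
  m\cc\eps&=m,\label{eq:unit}\\
  (m\cc c)\cc r&=m\cc(c\cc\tilde r).\label{eq:assoc}
\end{align}
In \eqref{eq:chain}, $k$ is attached to an output of $c$. In \eqref{eq:assoc},
$r$ has domain $A\otimes B\otimes X\otimes Z$, and
$\tilde r=(\sigma_{B,A}\otimes\id)\then r$.
\end{lem}
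\begin{proof}
Equation~\eqref{eq:chain} is associativity of chaining, and \eqref{eq:unit} is
counitality. Each side of \eqref{eq:assoc} contains $m$, $c$ and $r$ once. Each
copies $X$ to $m$, $c$ and $r$; copies $Z$ to $c$ and $r$; copies $A$ to $c$,
$r$ and the output; and copies $B$ to $r$ and the output. The sides differ only
in how these copies are bracketed and ordered, so the comonoid laws equate them.
\end{proof}

\subsection{Conditionals and ranges}

\begin{defi}[Conditional]
A \emph{conditional} of $h\colon X\to A\otimes M$ is a morphism
$a\colon A\otimes X\to M$ such that $h=(h*\eps)\cc a$.
\end{defi}

\begin{defi}[Range]
A \emph{range} of $m\colon X\to A$ is an object $R$, with a deterministic
$r\colon A\otimes X\to R$ and a morphism $i\colon R\to A\otimes X$ from $\V$,
such that $m\cc(r\then i)=m\cc\id$ and, for all
$c,d\colon A\otimes X\otimes Z\to B$,
\begin{equation}\label{eq:cancel}
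  m\cc c=m\cc d\quad\text{implies}\quad i*c=i*d .
\end{equation}
\end{defi}

Chaining the first axiom with any $k\colon A\otimes X\otimes Z\to B$ and
using~\eqref{eq:chain} gives the form in which we apply it:
\begin{equation}\label{eq:range}
  (m\cc r)*i*k=m\cc k .
\end{equation}
From now on, $(\V,\P)$ is a copy-discard category in which every morphism has a
conditional and a range. Since $\id_I\cc c=c$, the morphism $\id_I$ has
conditional $\id_I$ and range $(I,\id_I,\id_I)$.

\section{Effectful Streams}\label{sec:streams}

This section recalls the streams of~\cite[Section~5]{BDR} over the triple
$(\V,\Tot(\P),\P)$: their steps are arbitrary morphisms of $\P$, and their
changes of memory are total. We write the outgoing memory on the right, which
differs from~\cite{BDR} by a symmetry.

\begin{defi}[Raw stream]
Let $\X=(X_0,X_1,\dots)$ and $\Y=(Y_0,Y_1,\dots)$ be sequences of objects. A
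\emph{raw stream} $f\colon\X\to\Y$ consists of \emph{memories} $M_n$ and
\emph{steps}
\[
  f_n\colon M_{n-1}\otimes X_n\to Y_n\otimes M_n
  \qquad(n\ge0,\ M_{-1}=I).
\]
Its \emph{tail} $f^+=(f_1,f_2,\dots)$ is a raw stream from
$(M_0\otimes X_1,X_2,\dots)$ to $(Y_1,Y_2,\dots)$. For $u\colon N\to M_0$, we
put $u\cdot f^+=(u*f_1,f_2,\dots)$.
\end{defi}

Throughout, $f$ has memories $M_n$ and $g$ has memories $N_n$.

\begin{defi}[Dinaturality]\label{def:dinat}
Let $E$ be a relation between parallel raw streams, of all types. Let $\Phi(E)$
be the least equivalence relation that relates $f$ to $g$ whenever some total
$u\colon N_0\to M_0$ satisfies
\[
  f_0=g_0*u\qquad\text{and}\qquad(u\cdot f^+,\,g^+)\in E .
\]
\emph{Dinaturality}, $\sim$, is the greatest fixed point of the monotone
operator $\Phi$. An \emph{effectful stream} is a $\sim$-class of raw streams.
\end{defi}

By the Knaster--Tarski theorem~\cite{Tarski}, this fixed point exists and
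contains every $E$ with $E\subseteq\Phi(E)$. This is the principle of
coinduction.

\begin{rem}[The recursion in dinaturality]
In~\cite{BDR}, the same definition is written recursively, with $\sim$ in place
of $E$, and is used coinductively. The least fixed point cannot be meant: it
only relates streams whose memories are eventually equal, and so it would
falsify the theorem already for sets, with all $X_n$ and $Y_n$ singletons.
\end{rem}

Raw streams are combined step by step. The \emph{composite} of
$f\colon\X\to\Y$ and $g\colon\Y\to\Z$ has memories $M_n\otimes N_n$, and the
\emph{tensor} of $f$ and $f'\colon\X'\to\Y'$ has memories $M_n\otimes M'_n$.
Their steps are
\begin{align*}
  (f\then g)_n&=(\sigma\otimes\id_{X_n})\then(\id_{N_{n-1}}\otimes f_n)\then
     (g_n\otimes\id_{M_n})\then(\id_{Z_n}\otimes\sigma),\\
  (f\otimes f')_n&=(\id\otimes\sigma\otimes\id)\then(f_n\otimes f'_n)\then
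     (\id\otimes\sigma\otimes\id).
\end{align*}
Any family $v_n\colon X_n\to Y_n$ is a \emph{memoryless} raw stream, with
$M_n=I$. This provides identities, associators, unitors, symmetries, copies and
discards; whiskering is tensoring with an identity. We write
$\Stream(\V,\Tot(\P),\P)$ for effectful streams with these operations. That the
operations respect $\sim$ will be part of Theorem~\ref{th:main}.

\subsection{Homomorphisms imply dinaturality}

The following notion is a time-varying version of the machine homomorphisms
of~\cite{BDR}, with total morphisms in place of values.

\begin{defi}[Homomorphism]
A \emph{homomorphism} $g\Rightarrow f$ between parallel raw streams is a family
of total morphisms $u_n\colon N_n\to M_n$, with $u_{-1}=\id_I$, such that
\[
  g_n*u_n=u_{n-1}*f_n\qquad\text{for all }n\ge0 .
\]
\end{defi}

\begin{lem}\label{lem:hom}
If there is a homomorphism $g\Rightarrow f$, then $f\sim g$.
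\end{lem}
\begin{proof}
Let $E$ consist of the pairs $(f,g)$ that admit a homomorphism
$u\colon g\Rightarrow f$. The equation for $n=0$ reads $f_0=g_0*u_0$. Those for
$n\ge1$ say that $(u_1,u_2,\dots)$ is a homomorphism
$g^+\Rightarrow u_0\cdot f^+$. Hence $E\subseteq\Phi(E)$, and coinduction applies.
\end{proof}

\section{Causal Processes}\label{sec:causal}

This section sends each raw stream to a causal process and checks that the
assignment is compatible with all the structure of Section~\ref{sec:streams}.

Write $X_{\le n}=X_0\otimes\dots\otimes X_n$ and $X_{\le-1}=I$. Arbitrary
sequences $p=(p_n\colon X_{\le n}\to Y_{\le n})_{n\ge0}$ are the morphisms
$\X\to\Y$ of a symmetric monoidal category $\Seq$. Composition is
componentwise, and $(p\otimes p')_n$ is $p_n\otimes p'_n$ conjugated by the
shuffles that interleave the factors. A family $v_n\colon X_n\to Y_n$ gives the
sequence $(v_0\otimes\dots\otimes v_n)_n$, and this provides the structural
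morphisms, copies and discards. The axioms hold because they hold in each
component. We always put $p_{-1}=\id_I$.

\begin{defi}[Causal process, {\cite[Section~6]{BDR}}]
A sequence $p\colon\X\to\Y$ is a \emph{causal process} if, for every $n\ge0$,
\[
  p_n=p_{n-1}\cc c_n\qquad\text{for some }
  c_n\colon Y_{\le n-1}\otimes X_{\le n-1}\otimes X_n\to Y_n .
\]
For $n=0$ this always holds, with $c_0=p_0$. We write $\Causal(\V,\P)$ for
causal processes with the operations of $\Seq$. That they are closed under
these operations will be part of Theorem~\ref{th:main}.
\end{defi}

\subsection{The behaviour of a stream}

\begin{defi}[Run and behaviour]
The \emph{runs} of a raw stream $f\colon\X\to\Y$ are $F_{-1}=\id_I$ and
\[
  F_n=F_{n-1}*f_n=f_0*\dots*f_n\colon X_{\le n}\to Y_{\le n}\otimes M_n .
\]
Its \emph{behaviour} is the sequence of marginals $\beh(f)_n=F_n*\eps$.
\end{defi}

\begin{lem}[Behaviour is compositional]\label{lem:ops}
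We have $\beh(f\then g)=\beh(f)\then\beh(g)$ and
$\beh(f\otimes f')=\beh(f)\otimes\beh(f')$. A memoryless stream $v$ has
$\beh(v)_n=v_0\otimes\dots\otimes v_n$.
\end{lem}
\begin{proof}
The morphisms $\beh(f\then g)_n$ and $\beh(f)_n\then\beh(g)_n$ have the same
string diagram. Its boxes are $f_0,\dots,f_n$ and $g_0,\dots,g_n$. The wire
$Y_j$ joins $f_j$ to $g_j$; for $j<n$, the wire $M_j$ joins $f_j$ to $f_{j+1}$
and the wire $N_j$ joins $g_j$ to $g_{j+1}$; and $M_n$ and $N_n$ are discarded,
since $\eps_{M_n\otimes N_n}=\eps_{M_n}\otimes\eps_{N_n}$. Likewise, both sides
of the second equation consist of the two disjoint chains
$f_0*\dots*f_n*\eps$ and $f'_0*\dots*f'_n*\eps$, with interleaved inputs and
outputs. Finally, chaining along $I$ is tensoring.
\end{proof}

\begin{lem}[Behaviour respects dinaturality]\label{lem:sound}
If $f\sim g$, then $\beh(f)=\beh(g)$.
\end{lem}
\begin{proof}
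We show $\beh(f)_n=\beh(g)_n$ by induction on $n$, for all types at once.
Agreement at $n$ is an equivalence relation and ${\sim}=\Phi(\sim)$, so we may
assume that $f_0=g_0*u$ and $u\cdot f^+\sim g^+$ for a total $u$. For $n=0$,
totality gives $f_0*\eps=g_0*u*\eps=g_0*\eps$. For $n\ge1$,
\[
  \beh(f)_n=g_0*u*f_1*\dots*f_n*\eps
  =g_0*\beh(u\cdot f^+)_{n-1}
  =g_0*\beh(g^+)_{n-1}=\beh(g)_n .\qedhere
\]
\end{proof}

\begin{lem}[Behaviours are causal]\label{lem:causal}
Let $p=\beh(f)$, and let $a_n\colon Y_{\le n}\otimes X_{\le n}\to M_n$ be a
conditional of $F_n$, with $a_{-1}=\id_I$. Then, for all $n\ge0$,
\begin{equation}\label{eq:run}
  p_n\cc a_n=F_n=p_{n-1}\cc(a_{n-1}*f_n),
\end{equation}
and $p$ is a causal process.
\end{lem}
\begin{proof}
The first equality defines conditionals. The second is
$F_n=(p_{n-1}\cc a_{n-1})*f_n$, rewritten by~\eqref{eq:chain}. Discarding $M_n$
gives $p_n=p_{n-1}\cc(a_{n-1}*f_n*\eps)$.
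\end{proof}

\section{Causal Processes have Canonical Streams}\label{sec:canonical}

This section builds a raw stream from a causal process, shows that it has the
right behaviour, and maps it into every other stream with that behaviour. The
theorem follows.

\subsection{The canonical stream}

Fix a causal process $p$, with $p_n=p_{n-1}\cc c_n$. Choose a range
$(R_n,r_n,i_n)$ of each $p_n$, starting from $(I,\id_I,\id_I)$ at $n=-1$. The
morphism
\[
  t_n=c_n\cc\tilde r_n\colon
  Y_{\le n-1}\otimes X_{\le n-1}\otimes X_n\to Y_n\otimes R_n
\]
produces the next output and stores the extended history.
By~\eqref{eq:assoc}, it satisfies
\begin{equation}\label{eq:step}
  p_{n-1}\cc t_n=p_n\cc r_n .
\end{equation}

\begin{defi}[Canonical stream]
The \emph{canonical stream} of $p$, for these choices, is the raw stream $s$
with memories $R_n$ and steps
\[
  s_n=i_{n-1}*t_n\colon R_{n-1}\otimes X_n\to Y_n\otimes R_n .
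\]
\end{defi}

\begin{prop}[Realisation]\label{prop:realises}
The canonical stream has behaviour $p$.
\end{prop}
\begin{proof}
Its runs are $S_n=p_n\cc r_n$. This holds for $n=-1$ and, by induction,
\[
  S_n=(p_{n-1}\cc r_{n-1})*i_{n-1}*t_n
  \overset{\eqref{eq:range}}{=}p_{n-1}\cc t_n
  \overset{\eqref{eq:step}}{=}p_n\cc r_n .
\]
Since $i_n$ is total,
\[
  S_n*\eps=(p_n\cc r_n)*i_n*\eps
  \overset{\eqref{eq:range}}{=}p_n\cc\eps
  \overset{\eqref{eq:unit}}{=}p_n .\qedhere
\]
\end{proof}

\begin{prop}[Comparison]\label{prop:universal}
For every raw stream $f$ with behaviour $p$, there is a homomorphism
$s\Rightarrow f$.
\end{prop}
\begin{proof}
Take conditionals $a_n$ as in Lemma~\ref{lem:causal}, and put
\[
  u_n=i_n*a_n\colon R_n\to M_n .
\]
Then $u_{-1}=\id_I$. We have
$p_n\cc(a_n*\eps)=F_n*\eps=p_n=p_n\cc\eps$, so \eqref{eq:cancel} gives
$u_n*\eps=i_n*\eps=\eps$. Thus $u_n$ is total. Next, for $n\ge0$,
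\[
  p_{n-1}\cc(t_n*u_n)
  \overset{\eqref{eq:chain},\,\eqref{eq:step}}{=}(p_n\cc r_n)*i_n*a_n
  \overset{\eqref{eq:range}}{=}p_n\cc a_n
  \overset{\eqref{eq:run}}{=}p_{n-1}\cc(a_{n-1}*f_n).
\]
Applying \eqref{eq:cancel} to the range of $p_{n-1}$ yields
$i_{n-1}*t_n*u_n=i_{n-1}*a_{n-1}*f_n$. This is the required equation,
$s_n*u_n=u_{n-1}*f_n$.
\end{proof}

\begin{exa}[Filters and reachable states]
For distributions and subdistributions, we may take $R_n$ to be the histories
$(y,x)$ with $p_n(y\mid x)>0$. Then
$u_n(m\mid y,x)=F_n(y,m\mid x)/p_n(y\mid x)$ is the posterior on the memory, as
in Example~\ref{ex:coin}, and the homomorphism equation is the recursion of the
Bayes filter. For relations, $R_n$ consists of the possible histories and $u_n$
relates each of them to the memory states reachable along it, as in the subset
construction.
\end{exa}

\subsection{Behaviour is an isomorphism}

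\begin{thm}[Bonchi, Di Lavore and Rom\'an]\label{th:main}
Let $(\V,\P)$ be a copy-discard category with conditionals and ranges.
Effectful streams and causal processes form symmetric monoidal categories, and
behaviour is an identity-on-objects symmetric monoidal isomorphism
\[
  \beh\colon\Stream(\V,\Tot(\P),\P)\xrightarrow{\ \cong\ }\Causal(\V,\P)
\]
that preserves copy and discard.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:causal}, $\beh$ maps effectful streams
to causal processes. It is surjective by Proposition~\ref{prop:realises}. To
see that it is injective, let $\beh(f)=\beh(g)=p$ and let $s$ be a canonical
stream of $p$. Proposition~\ref{prop:universal} gives homomorphisms
$f\Leftarrow s\Rightarrow g$, and so $f\sim s\sim g$ by Lemma~\ref{lem:hom}.

By Lemma~\ref{lem:ops}, $\beh$ preserves composition and tensor, and it sends
identities, structural morphisms, copies and discards to those of $\Seq$. Its
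image, which consists of the causal processes, is therefore a symmetric
monoidal subcategory of $\Seq$. Its kernel on raw streams, which is $\sim$, is
therefore a congruence. So the operations descend to effectful streams, the
bijection $\beh$ preserves them, and they satisfy the axioms because they do so
in $\Seq$.
\end{proof}

\begin{cor}[One span suffices]\label{cor:span}
For parallel raw streams $f$ and $g$, the following are equivalent:
\begin{enumerate}
  \item $f\sim g$;
  \item $\beh(f)=\beh(g)$;
  \item there are a raw stream $s$ and homomorphisms $f\Leftarrow s\Rightarrow g$.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma~\ref{lem:sound} gives (1) $\Rightarrow$ (2), Lemma~\ref{lem:causal} and
Proposition~\ref{prop:universal} give (2) $\Rightarrow$ (3), and
Lemma~\ref{lem:hom} gives (3) $\Rightarrow$ (1).
\end{proof}

\begin{rem}[Weaker ranges]
The proof uses only \eqref{eq:cancel}, \eqref{eq:range} and the totality of
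$i$. The theorem therefore still holds if we do not require $r$ to be
deterministic, and ask of $i$ only that it be total.
\end{rem}

\section{Conclusions}

The isomorphism between effectful streams and causal processes reduces to one
fact: among the raw streams with a given behaviour, there is one with a
homomorphism into all the others. Conditionals provide the components of the
homomorphism; ranges make them total and make them commute with the steps.

Corollary~\ref{cor:span} also describes dinaturality without coinduction, as a
bisimilarity of time-varying machines along total morphisms. The span it
provides has a memory that grows with time. It would be interesting to know
when two trace-equivalent Mealy machines, each with a fixed state object, are
joined by a span of total homomorphisms from a third such machine.

\begin{thebibliography}{99}
\small

\bibitem{BDR} F.~Bonchi, E.~Di Lavore and M.~Rom\'an.
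Effectful Mealy machines. arXiv:2410.10627. Extended version of
\emph{Effectful Mealy machines: bisimulation and trace}, LICS 2025, 541--554.
Section numbers refer to the extended version.

\bibitem{CVP} T.~Carette, M.~de Visme and S.~Perdrix.
Graphical language with delayed trace: picturing quantum computing with finite
memory. LICS 2021. arXiv:2102.03133.

\bibitem{CDP} G.~Chiribella, G.~M.~D'Ariano and P.~Perinotti.
Probabilistic theories with purification.
\emph{Physical Review A} 81:062348, 2010.

\bibitem{CF} C.~Comfort and G.~de Felice.
Finite observations, infinite behaviour: bicategorical semantics for stateful
monoidal processes. arXiv:2607.03996, 2026.

\bibitem{DFR22} E.~Di Lavore, G.~de Felice and M.~Rom\'an.
Monoidal streams for dataflow programming. LICS 2022. arXiv:2202.02061.

\bibitem{DFR25} E.~Di Lavore, G.~de Felice and M.~Rom\'an.
Coinductive streams in monoidal categories.
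\emph{Logical Methods in Computer Science} 21(3):18, 2025.

\bibitem{FKMSW} T.~Fritz, A.~Klingler, D.~McNeely, A.~Shah-Mohammed and Y.~Wang.
Hidden Markov models and the Bayes filter in categorical probability.
arXiv:2401.14669, 2024.

\bibitem{HL} N.~G.~Houghton-Larsen.
A mathematical framework for causally structured dilations and its relation to
quantum self-testing. arXiv:2103.02302, 2021.

\bibitem{JS} A.~Joyal and R.~Street.
The geometry of tensor calculus, I.
\emph{Advances in Mathematics} 88(1):55--112, 1991.

\bibitem{KW} D.~Kretschmann and R.~F.~Werner.
Quantum channels with memory. \emph{Physical Review A} 72:062323, 2005.

\bibitem{MacLane} S.~Mac Lane.
\emph{Categories for the Working Mathematician}. Springer, 1971.

\bibitem{Raney} G.~N.~Raney.
Sequential functions. \emph{Journal of the ACM} 5(2):177--180, 1958.

\bibitem{SK} D.~Sprunger and S.~Katsumata.
Differentiable causal computations via delayed trace. LICS 2019.

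\bibitem{SS} D.~Stein and M.~Sz\'eles.
Combs, causality and contractions in atomic Markov categories.
ACT 2024. arXiv:2404.02017.

\bibitem{Tarski} A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics} 5(2):285--309, 1955.

\bibitem{Virgo} N.~Virgo.
Unifilar machines and the adjoint structure of Bayesian filtering.
arXiv:2305.02826, 2023.

\end{thebibliography}
\end{document}
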